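\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Persistence exponents via perturbation theory:\\ Brownian motion above a quenched Brownian wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ and $W$ be independent Brownian motions. Mallein and Mi{\l}o\'s showed that, given $W$, the process $1+B$ stays above $\beta W$ up to time $T$ with probability $T^{-\gamma(\beta)+o(1)}$. They left open whether $\gamma$ is strictly convex and whether it grows quadratically. We prove both. We show that $\gamma$ is infinitely differentiable and obtain its Taylor series at $0$, to all orders, from the perturbation series of certain eigenvalues. It starts with
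\[\gamma(\beta)=\frac12+\frac{\beta^2}{\pi}+\frac{14-16\log 2-\pi}{\pi^2}\,\beta^4+O(\beta^6).\]
For $\beta\to\infty$ we find $\gamma(\beta)=\frac14\beta^2+\frac12\log\beta+\frac14(\log\pi-\gamma_{\mathrm E}-2)+o(1)$, where $\gamma_{\mathrm E}$ is Euler's constant.
\end{abstract}

\noindent\textbf{Keywords.} concave majorant; eigenvalue problem; Mehler formula; persistence; perturbation theory; random environment; replica method

\section{Introduction}

Persistence problems ask how unlikely it is that a stochastic process stays on one side of a barrier for a long time. The rate of decay of this probability is the persistence exponent. Overviews are given in \cite{BMS} for physics and in \cite{AS} for mathematics.

In a disordered medium the barrier is itself random, and one is interested in a typical realisation of it. The basic example is the following. Let $B$ and $W$ be independent standard Brownian motions, let $\beta\in\R$, and put
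\[p_T(\beta):=\PP\big(1+B_t\ge\beta W_t\text{ for all }t\le T\,\big|\,W\big).\]
Mallein and Mi{\l}o\'s \cite{MM1} proved that
\begin{equation}\label{eq:gamma}
p_T(\beta)=T^{-\gamma(\beta)+o(1)}\qquad\text{almost surely},
\end{equation}
where $\gamma$ is a deterministic, even, convex function with $\gamma(\beta)>\gamma(0)=\frac12$ for $\beta\ne0$. The exponent is universal: it also describes a random walk above an independent random walk \cite{MM1}. Moreover, for branching random walks in an environment that is random in time, $2\gamma(\beta)+\frac12$ replaces the classical factor $\frac32$ in the logarithmic correction of the maximum, with $\beta$ the relative strength of the disorder \cite{MM2}.

The finer study of $\gamma$ is left as an open problem in \cite{MM1}, where strict convexity and quadratic growth are expected. To our knowledge, neither of these has been proved, and neither differentiability nor any term of an expansion is known. This paper answers these questions.

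We start from the idea of Aurzada and Kettner \cite{AK}. For Gaussian AR(1)-processes, they realise the persistence exponent as the top eigenvalue of an operator on a Gaussian $L^2$-space over the half-line. By Mehler's formula this operator is holomorphic in the correlation, so perturbation theory yields a series whose coefficients are computed with Hermite polynomials. In our problem $\gamma(\beta)$ is a Lyapunov exponent and is not given as an eigenvalue. The integer moments of the quenched probability do lead to eigenvalues, however, and we show that these determine the whole expansion of $\gamma$.

The setup is the following. By symmetry let $\beta\ge0$, and put
\[\rho:=\frac{\beta^2}{1+\beta^2},\qquad U_\tau:=-e^{-\tau/2}W_{e^\tau},\qquad V_\tau:=e^{-\tau/2}B_{e^\tau},\qquad X:=\sqrt\rho\,U+\sqrt{1-\rho}\,V.\]
Each of $U,V,X$ is a stationary Ornstein--Uhlenbeck process with covariance $e^{-|\tau|/2}$, and $X_\tau\ge0$ means $B_{e^\tau}\ge\beta W_{e^\tau}$. For a compact interval $I$ we write
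\[Z(I):=\PP(X\ge0\text{ on }I\mid U),\qquad Z_L:=Z([0,L]),\qquad a_L(\rho):=-\EE\log Z_L .\]
We shall see that $\gamma(\beta)=\lim_{L\to\infty}a_L(\rho)/L$.

The paper is organised as follows. Section~\ref{sec:eigen} relates the moments of $Z_L$ to an eigenvalue problem. Section~\ref{sec:pert} contains the smoothness, the expansion and the strict convexity of $\gamma$, and Section~\ref{sec:large} its behaviour for large $\beta$. Earlier work is discussed in Section~\ref{sec:related}. The proofs are given in Section~\ref{sec:proofs}. The published results they use are collected in Appendix~\ref{app}.

\section{Results}

\subsection{Connection between moments and an eigenvalue problem}\label{sec:eigen}

Let $\nu$ be the law of the absolute value of a standard normal variable, and let $h_0=1$, $h_1=x$, $h_2=x^2-1,\dots$ be the Hermite polynomials. The functions
\[\psi_j:=h_{2j+1}/\sqrt{(2j+1)!},\qquad j\ge0,\]
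form an orthonormal basis of $L^2(\nu)$. Fix $n\ge1$. For $J=(j_1,\dots,j_n)$ put $\psi_J:=\psi_{j_1}\otimes\dots\otimes\psi_{j_n}$ and $|J|:=j_1+\dots+j_n$. Let $\mathcal P$ be the linear span of the $\psi_J$ in $\mathcal H:=L^2(\nu^{\otimes n})$, and write $\langle f,h\rangle:=\int fh\di\nu^{\otimes n}$.

\begin{definition}
Let $A_0$ be the self-adjoint operator on $\mathcal H$ with $A_0\psi_J=-(|J|+\frac n2)\psi_J$. For small complex $\rho$ set
\[D:=\sum_{i<j}\partial_i\partial_j,\qquad A_\rho:=A_0+\rho D,\qquad M_\rho:=e^{A_\rho}.\]
\end{definition}

These operators are well defined, as we check in Section~\ref{sec:proofs}. The kernel of $M_0$ is the $n$-fold tensor power of the odd part of the Mehler kernel $\sum_j r^jh_j(x)h_j(y)/j!$ at $r=e^{-1/2}$.

\begin{theorem}\label{thm:eigen}
For each $n\ge1$ there is a complex disc around $0$ on which $A_\rho$ has a simple eigenvalue
\[-\theta_n(\rho)=-\sum_{k=0}^\infty\theta_{n,k}\,\rho^k,\qquad\theta_{n,0}=\frac n2 .\]
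The functions $\rho\mapsto\EE Z_L^n$, $L\in\N$, extend holomorphically to this disc, and uniformly on it
\[\EE Z_L^n=e^{-L\theta_n(\rho)}\big(c_n(\rho)+O(e^{-L/4})\big),\]
where $c_n$ is holomorphic and $c_n(0)>0$.
\end{theorem}

The coefficients can be found recursively. Write the eigenfunction as $\sum_k\rho^kf_k$, with $f_0=x_1\cdots x_n$ and $\langle f_0,f_k\rangle=0$ for $k\ge1$. Define $S$ by $Sf_0=0$ and $S\psi_J=\psi_J/|J|$ for $J\neq0$. Comparing powers of $\rho$ in the eigenvalue equation gives
\begin{equation}\label{eq:rec}
\theta_{n,k}=-\langle f_0,Df_{k-1}\rangle,\qquad f_k=S\Big(Df_{k-1}+\sum_{j=1}^k\theta_{n,j}f_{k-j}\Big),\qquad k\ge1 .
\end{equation}
In particular,
\begin{equation}\label{eq:theta12}
\begin{aligned}
\theta_{n,1}&=-\frac{n(n-1)}{\pi},\\
\theta_{n,2}&=\frac{8-8\log2}{\pi^2}\,n(n-1)^2-\frac{6-8\log 2}{\pi^2}\,n(n-1).
\end{aligned}
\end{equation}

\subsection{Perturbation theory for the quenched exponent}\label{sec:pert}

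Our main result passes from the eigenvalues to the quenched exponent. It uses the weights
\[w_{k,n}:=\frac{(-1)^{n-1}}{n}\binom{2k}{n},\qquad 1\le n\le 2k.\]
Since $\sum_{n=0}^{2k}(-1)^n\binom{2k}{n}n^i=0$ for $0\le i<2k$, every polynomial $P$ of degree at most $2k$ with $P(0)=0$ satisfies
\begin{equation}\label{eq:weights}
\sum_{n=1}^{2k}w_{k,n}P(n)=P'(0).
\end{equation}

\begin{theorem}\label{thm:main}
There is a function $g\in C^\infty([0,1))$ with $\gamma(\beta)=g\big(\beta^2/(1+\beta^2)\big)$. In particular, $\gamma\in C^\infty(\R)$. For every $k\ge1$,
\[g(\rho)=\sum_{n=1}^{2k}w_{k,n}\,\theta_n(\rho)+O(\rho^{k+1}),\qquad\rho\downarrow0 .\]
\end{theorem}

Thus \eqref{eq:rec} determines all Taylor coefficients $K_k:=g^{(k)}(0)/k!$. By \eqref{eq:theta12} and \eqref{eq:weights}, the first ones are
\[K_0=\frac12,\qquad K_1=\frac1\pi,\qquad K_2=\frac{14-16\log2}{\pi^2}.\]
Substituting $\rho=\beta^2-\beta^4+O(\beta^6)$ gives the expansion in the abstract.

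\begin{remark}
We do not claim that $\sum_kK_k\rho^k$ converges. If the interval $[0,L]$ is replaced by a single point, the quantity to be expanded is $-\EE\log\Phi(\beta U_0)$, with $\Phi$ the standard normal distribution function. Its Taylor series already diverges, because $\Phi$ has complex zeros.
\end{remark}

\begin{corollary}\label{cor:convex}
The function $\sqrt\gamma$ is convex, and $\inf_{\beta\in\R}\gamma''(\beta)>0$. In particular, $\gamma$ is strictly convex. Moreover, $\gamma(\beta)/(1+\beta^2)$ is non-increasing on $[0,\infty)$.
\end{corollary}

\subsection{The exponent for strong disorder}\label{sec:large}

\begin{theorem}\label{thm:large}
For $\beta>0$ write
\[\gamma(\beta)=\frac{\beta^2}{4}+\frac{\log\beta}{2}+\frac{\log\pi-\gamma_{\mathrm E}-2}{4}+\varepsilon(\beta).\]
Then $\varepsilon(\beta)\ge0$ for all $\beta>0$, and $\varepsilon(\beta)=O(\beta^{-1/20})$ as $\beta\to\infty$.
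\end{theorem}

We have not optimised the power in the error term. Together with Corollary~\ref{cor:convex}, the theorem shows that $\gamma(\beta)/(1+\beta^2)$ decreases from $\frac12$ to $\frac14$. The factor $2\gamma(\beta)+\frac12$ for branching random walks equals $\frac32+\frac2\pi\beta^2+O(\beta^4)$ for weak disorder and $\frac12\beta^2+\log\beta+\frac12(\log\pi-\gamma_{\mathrm E}-1)+o(1)$ for strong disorder.

\subsection{Related work and discussion}\label{sec:related}

The closest earlier work is \cite{MM1}. The passage to Ornstein--Uhlenbeck processes and the subadditivity argument in Lemma~\ref{lem:basic} follow that paper. It obtains convexity of $\gamma$ from log-concavity, which we replace by Ehrhard's inequality. The heat equation in a domain bounded by a Brownian path was studied by Krylov \cite{Krylov}.

Theorem~\ref{thm:eigen} and the recursion \eqref{eq:rec} adapt the method of \cite{AK}. Our parameter is the correlation between different copies of the process, whereas theirs is the correlation between successive times. The decay rates of $\EE Z_L^n$ are exit exponents of cones, and for $\beta=1$ they are the exponents of the Brownian pursuit problem \cite{BG,LS}. For $n=3$ they correspond to eigenvalues of spherical triangles, to which analytic perturbation theory is applied in \cite{HJR}. For $n=2$, Spitzer's result on wedges \cite{Spitzer} gives $\theta_2(\rho)=\pi/(\pi+2\arcsin\rho)=1-\frac2\pi\rho+\frac4{\pi^2}\rho^2+\dots$, which agrees with \eqref{eq:theta12}.

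Obtaining a Lyapunov exponent by differentiating integer moments at $n=0$ is the replica method of physics, see \cite{CPV}. Theorem~\ref{thm:main} justifies it for our problem to all orders. The proof uses the level-$k$ inequalities from the analysis of Boolean functions \cite[Chapter~9]{OD}, in their Gaussian form. It also uses repeated differentiation along the heat flow, in the spirit of \cite{Ledoux}.

Theorem~\ref{thm:large} rests on Groeneboom's description of the concave majorant \cite{Groeneboom}. Its leading constant corresponds to a result of Lifshits and Nikitin \cite{LN}: the least energy of a path that stays above $W$ up to time $T$ grows like $\frac12\log T$.

We do not obtain a closed formula for $\gamma$, and we do not know whether $\gamma$ is real-analytic away from $0$.

\section{Proofs}\label{sec:proofs}

The labels (A1)--(A8) refer to Appendix~\ref{app}.

\subsection{\texorpdfstring{Proofs of the results of Section \ref{sec:eigen}}{Proofs of the results of Section 2.1}}

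We first check that the operators are well defined. The derivatives $\psi_j'=\sqrt{2j+1}\,h_{2j}/\sqrt{(2j)!}$ are orthogonal in $L^2(\nu)$, with squared norms $2j+1$. Hence, for $f=\sum_Ju_J\psi_J\in\mathcal P$ and $i\ne l$,
\[\|\partial_i\partial_lf\|^2=\sum_J(2j_i+1)(2j_l+1)|u_J|^2\le\sum_J(j_i+j_l+1)^2|u_J|^2\le\|A_0f\|^2 .\]
Since $\mathcal P$ is a core for $A_0$, the operator $D$ extends to the domain of $A_0$ with $\|Df\|\le\binom n2\|A_0f\|$. By (A1), $M_\rho$ is defined and holomorphic near $\rho=0$.

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Let $\rho\ge0$ be small. Take independent copies $V^1,\dots,V^n$ of $V$, independent of $U$, and let $\mathbf X$ have coordinates $\sqrt\rho\,U+\sqrt{1-\rho}\,V^i$. Let $\sigma$ be the first time $\tau\ge0$ with $\mathbf X_\tau\notin(0,\infty)^n$. The minimum of $X$ over $[0,L]$ has no atom at $0$, so
\[\EE Z_L^n=\PP(\sigma>L).\]
The process $\mathbf X$ is a stationary diffusion with generator $\frac12\sum_i(\partial_i^2-x_i\partial_i)+\rho D$, and this expression agrees with $A_\rho$ on $\mathcal P$. The covariance matrix $\Sigma_\rho$ of $\mathbf X_0$ has diagonal entries $1$ and off-diagonal entries $\rho$. On the orthant, the law of $\mathbf X_0$ therefore has the density
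\[q_\rho(x)=2^{-n}(\det\Sigma_\rho)^{-1/2}\exp\big(\tfrac12\,x\cdot(I-\Sigma_\rho^{-1})x\big)\]
with respect to $\nu^{\otimes n}$. This is a holomorphic $\mathcal H$-valued function of $\rho$ near $0$.

For large $\lambda$ define $\ell(h):=\EE\int_0^\sigma e^{-\lambda\tau}h(\mathbf X_\tau)\di\tau$. By stationarity, $|\ell(h)|\le\lambda^{-1}\|q_\rho\|\,\|h\|$. Every $f\in\mathcal P$ is a polynomial vanishing on the boundary of the orthant, so Dynkin's formula gives $\ell((\lambda-A_\rho)f)=\langle q_\rho,f\rangle$. As $\mathcal P$ is a core for $A_\rho$, it follows that $\ell(h)=\langle q_\rho,(\lambda-A_\rho)^{-1}h\rangle$ for all $h\in\mathcal H$. We take $h=\one$ and use uniqueness of Laplace transforms to get
\[\EE Z_L^n=\langle q_\rho,M_\rho^L\one\rangle .\]
The right-hand side is the asserted holomorphic extension.

The operator $M_0$ has the simple eigenvalue $e^{-n/2}$, and the rest of its spectrum lies in $[0,e^{-n/2-1}]$. By (A2), the eigenvalue $-n/2$ of $A_0$ continues to a simple holomorphic eigenvalue $-\theta_n(\rho)$ of $A_\rho$. Again by (A2), for small $|\rho|$ the only spectral value of $M_\rho$ outside the circle $|z|=e^{-n/2-1/2}$ is $e^{-\theta_n(\rho)}$. Its projection $\Pi_\rho$ is holomorphic and has rank one, and the resolvent is uniformly bounded on the circle. Consequently,
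\[M_\rho^L=e^{-L\theta_n(\rho)}\Pi_\rho+O\big(e^{-L(n/2+1/2)}\big).\]
Shrink the disc so that $|\theta_n(\rho)-\frac n2|\le\frac14$. The claim follows with $c_n(\rho):=\langle q_\rho,\Pi_\rho\one\rangle$, and $c_n(0)=2^{-n}\langle f_0,\one\rangle^2>0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rec} and \eqref{eq:theta12}]
By (A2) the eigenfunction is holomorphic in the graph norm of $A_0$. We may thus compare coefficients and obtain
\[(A_0+\tfrac n2)f_k+Df_{k-1}=-\sum_{j=1}^k\theta_{n,j}f_{k-j}.\]
Projecting on $f_0$ and on its orthogonal complement gives \eqref{eq:rec}.

Put $b_j:=\langle\psi_0,\psi_j'\rangle\langle\psi_j,\psi_0'\rangle$. Then $b_0=2/\pi$, which yields $\theta_{n,1}=-\binom n2b_0$. For $j\ge1$, integration by parts gives
\[\int h_{2j+1}\di\nu=\sqrt{2/\pi}\;h_{2j}(0),\qquad\int xh_{2j}\di\nu=\sqrt{2/\pi}\;h_{2j-2}(0).\]
Since $h_{2j}(0)=(-1)^j(2j-1)!!$, we get $b_j=-\frac2\pi\frac{(2j-3)!!}{(2j)!!}$. In other words,
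\[\sum_{j\ge1}b_jz^j=-\frac2\pi\big(1-\sqrt{1-z}\big).\]
Now $\theta_{n,2}=-\sum_{J\ne0}\langle f_0,D\psi_J\rangle\langle\psi_J,Df_0\rangle/|J|$. Only indices $J$ with one or two non-zero entries contribute, and so
\begin{align*}
\theta_{n,2}&=-n(n-1)^2\,b_0\sum_{j\ge1}\frac{b_j}j-\binom n2\sum_{j,l\ge1}\frac{b_jb_l}{j+l}\\
&=\frac4{\pi^2}\bigg(n(n-1)^2\int_0^1\frac{1-\sqrt{1-z}}z\di z-\binom n2\int_0^1\frac{(1-\sqrt{1-z})^2}z\di z\bigg).
\end{align*}
The two integrals equal $2-2\log2$ and $3-4\log2$.
\end{proof}

\subsection{\texorpdfstring{Proofs of the results of Section \ref{sec:pert}}{Proofs of the results of Section 2.2}}

The main task is to show that $a_L/L$ converges together with all its derivatives. We prove that these derivatives grow only polynomially in $L$, while the second differences of $a_L$ in $L$ decay exponentially, and then we interpolate.

Throughout this subsection we fix $\rho_0\in(0,1)$. Constants are uniform in $\rho\in[0,\rho_0]$ and, unless stated otherwise, in $L\in\N$. We will approximate $[0,L]$ by dyadic grids. By continuity of the paths, the events $\{X\ge0\text{ on the grid}\}$ decrease to $\{X\ge0\text{ on }[0,L]\}$.

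By (A3), every realisation of $U$ and all adjacent intervals $I,I'$ satisfy
\begin{equation}\label{eq:assoc}
Z(I\cup I')\ge Z(I)Z(I').
\end{equation}

\begin{lemma}\label{lem:basic}
There are $c,C>0$ with $\EE Z_1^{-c}\le C$, and $\|\log Z_L\|_q\le C_qL$ for every $q\in[1,\infty)$. The limit $g(\rho):=\lim_La_L(\rho)/L$ exists, and almost surely
\[\lim_{L\to\infty}-\frac{\log Z_L}L=g(\rho)=\gamma(\beta).\]
\end{lemma}

\begin{proof}
Let $W^*:=\max_{t\le e}W_t$. Then
\[Z_1\ge\PP(B_1\ge\beta W^*+1\mid W)\;\PP\Big(\min_{t\le e-1}B_t\ge-1\Big),\]
so $-\log Z_1\le C+2\beta^2(W^*)^2$. This proves the first bound. The second follows from \eqref{eq:assoc} and stationarity. By \eqref{eq:assoc}, the ergodicity of $U$ and Kingman's theorem, $-L^{-1}\log Z_L$ converges almost surely and in mean to a constant $g(\rho)$. By monotonicity, $L$ may be taken real here.

Let $T=e^L$. By (A3) we have $p_T\ge p_1Z_L$, and $p_1>0$. Conversely, shift $B$ by the function $t\wedge1$. The Cameron--Martin formula and H\"older's inequality give $p_T\le C_qZ_L^{1-1/q}$ for every $q>1$. Hence \eqref{eq:gamma} holds with $\gamma(\beta)=g(\rho)$.
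\end{proof}

\begin{lemma}\label{lem:deriv}
We have $a_L\in C^\infty([0,\rho_0])$ and $|a_L^{(k)}|\le C_kL^k$ for all $k\ge1$. Moreover, $(1-\rho)a_L(\rho)$ is non-increasing.
\end{lemma}

\begin{proof}
Consider first a grid with $m$ points. The restrictions of $U$ and $V$ to the grid are images of independent standard Gaussian vectors $\xi,\eta\in\R^m$ under the same invertible matrix. Hence the grid version of $-\log Z_L$ equals $F(\rho,\sqrt\rho\,\xi)$, where
\[F:=-\log H,\qquad H(\rho,y):=\PP\big(y+\sqrt{1-\rho}\,\eta\in\mathcal K\big),\]
and $\mathcal K\subset\R^m$ is a cone with non-empty interior. We write $|\cdot|$ for the Euclidean norm of a tensor.

\textit{Step 1: Spatial derivatives.} Let $E:=\{y+\sqrt{1-\rho}\,\eta\in\mathcal K\}$, and let $\mathsf T$ be a $j$-tensor with $|\mathsf T|=1$. Differentiating the Gaussian density gives
\[\mathsf T\cdot\nabla^jH=(1-\rho)^{-j/2}\,\EE[\one_E\,P(\eta)],\]
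where $P$ is a combination of Hermite polynomials of total degree $j$ with $\|P(\eta)\|_2\le\sqrt{j!}$. By H\"older's inequality and (A4), the expectation is at most $H^{1-1/q}\sqrt{j!}\,(q-1)^{j/2}$ in absolute value. The choice $q=2+F$ gives $H^{-1/q}\le e$, and therefore
\[\frac{|\nabla^jH|}H\le e\sqrt{j!}\,\Big(\frac{1+F}{1-\rho}\Big)^{j/2}.\]
Up to permutations of the indices, $\nabla^jF$ is a linear combination of tensor products of factors $\nabla^{j_i}H/H$ with $\sum_ij_i=j$. Thus
\begin{equation}\label{eq:level}
|\nabla^jF|\le C_j(1+F)^{j/2},\qquad j\ge1,
\end{equation}
where $C_j$ does not depend on $m$ or $\mathcal K$.

\textit{Step 2: Derivatives in $\rho$.} Let $\mathcal D:=\partial_\rho+\frac12\Delta$. Since $\mathcal DH=0$, we have
\begin{equation}\label{eq:HJ}
\mathcal DF=\tfrac12|\nabla F|^2 .
\end{equation}
For a fixed grid, $F$ grows at most quadratically in $y$. By \eqref{eq:level} and \eqref{eq:HJ}, all its derivatives grow at most polynomially. It\^o's formula, with $\rho$ as time, then shows that
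\[\frac{\mathrm d^k}{\mathrm d\rho^k}\,\EE F(\rho,\sqrt\rho\,\xi)=\EE(\mathcal D^kF)(\rho,\sqrt\rho\,\xi).\]

Call a finite multigraph $\Gamma$ a \emph{diagram} if it has no loops and no isolated vertices. Put
\[F_\Gamma:=\sum_{i}\;\prod_{v\text{ vertex}}\Big[\Big(\prod_{\text{edges }e\ni v}\partial_{i(e)}\Big)F\Big],\]
where $i$ runs over all maps from the edges to $\{1,\dots,m\}$. Each summation index occurs in exactly two different factors. By the Cauchy--Schwarz inequality, contracting two tensors over all their common indices gives a tensor whose norm is at most the product of the two norms. We do this repeatedly and apply \eqref{eq:level}. For a diagram with $k$ edges this yields
\[|F_\Gamma|\le\prod_v|\nabla^{\deg v}F|\le C_k(1+F)^k .\]

We claim that $\mathcal D^kF$ is a linear combination of such $F_\Gamma$ with $k$ edges, with coefficients independent of $m$ and $\mathcal K$. For $k=1$ this is \eqref{eq:HJ}. For the induction step we use the product rule
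\[\mathcal D\prod_vG_v=\sum_v(\mathcal DG_v)\prod_{u\ne v}G_u+\sum_{v<v'}(\nabla G_v\cdot\nabla G_{v'})\prod_{u\ne v,v'}G_u .\]
A term of the second sum adds an edge between $v$ and $v'$. In the first sum, $\mathcal D$ commutes with the spatial derivatives in $G_v$. By \eqref{eq:HJ} and Leibniz's rule, $v$ is split into two vertices joined by a new edge, and the old edges at $v$ are distributed between them. Neither operation creates a loop, which proves the claim.

The grid version of $-\log Z_L$ lies between $0$ and $-\log Z_L$. By Lemma~\ref{lem:basic}, the $k$-th derivative of its mean is therefore bounded by $C_kL^k$, for every grid. As the grid is refined, this mean increases to $a_L$. The Arzel\`a--Ascoli theorem gives the first assertion.

\textit{Step 3: Monotonicity.} Let $u:=\EE[\eta\mid E]=-\sqrt{1-\rho}\,\nabla F$. By Jensen's inequality,
\[e^{|u|^2}\le\EE[e^{u\cdot\eta}\mid E]\le e^{|u|^2/2}/H.\]
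Hence $(1-\rho)\mathcal DF=|u|^2/2\le F$. So $(1-\rho)\,\EE F(\rho,\sqrt\rho\,\xi)$ is non-increasing, and this passes to the limit.
\end{proof}

\begin{lemma}\label{lem:cov}
Fix $U$, and let $Q$ be the law of $V$ conditioned on $\{X\ge0\text{ on }[0,L]\}$. Let $f_-$ and $f_+$ be bounded and non-decreasing. Then
\[\Cov_Q\big(f_-(V_0),f_+(V_L)\big)\ge0.\]
If both functions are also $1$-Lipschitz, the covariance is at most $e^{-L/2}$.
\end{lemma}

\begin{proof}
The grid versions of $Q$ converge to $Q$ in total variation, so it suffices to treat a grid of mesh $\delta$. There $V$ is a Gaussian AR(1)-process with coefficient $r=e^{-\delta/2}$. After conditioning it is a Markov chain. Its transition density from $v$ to $y$ at step $k$ is proportional to
\[\exp\Big(-\frac{(y-rv)^2}{2(1-r^2)}\Big)\chi_k(y),\]
where $\chi_k(y)$ is the probability, given $V_{k\delta}=y$, that the constraints at all grid times in $[k\delta,L]$ hold. By (A5), $\chi_k$ is log-concave.

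Let $v<v'$. The ratio of the density for $v'$ to the density for $v$ is increasing in $y$, so $y$ is stochastically increasing in $v$. Next consider the variable $\zeta=y-rv$. The ratio of its density for $v$ to its density for $v'$ is proportional to $\chi_k(\zeta+rv)/\chi_k(\zeta+rv')$, which is non-decreasing by log-concavity. So $\zeta$ is stochastically decreasing in $v$. The quantile coupling therefore satisfies
\[0\le y'-y\le r(v'-v).\]

Iterating, we see that $\tilde f(v):=Q[f_+(V_L)\mid V_0=v]$ is non-decreasing, and that it is $e^{-L/2}$-Lipschitz if $f_+$ is $1$-Lipschitz. With an independent copy $V_0'$ of $V_0$, the covariance equals
\[\tfrac12\,(Q\otimes Q)\big[(f_-(V_0)-f_-(V_0'))(\tilde f(V_0)-\tilde f(V_0'))\big].\]
This is non-negative, and in the Lipschitz case it is at most $e^{-L/2}\Var_QV_0$. Finally, $V_0$ has a density proportional to $e^{-v^2/2}\chi_0(v)$, so $\Var_QV_0\le1$ by (A5).
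\end{proof}

\begin{lemma}\label{lem:forget}
We have $|a_{L+2}-2a_{L+1}+a_L|\le Ce^{-cL}$ for some $c,C>0$.
\end{lemma}

\begin{proof}
Consider the non-decreasing functions
\begin{align*}
f_-(v)&:=\PP(X\ge0\text{ on }[-1,0]\mid U,V_0=v),\\
f_+(v)&:=\PP(X\ge0\text{ on }[L,L+1]\mid U,V_L=v),
\end{align*}
and let $\mathcal C\ge0$ be their covariance from Lemma~\ref{lem:cov}. By stationarity and the Markov property of $V$,
\begin{align*}
2a_{L+1}-a_{L+2}-a_L&=\EE\log\frac{Z([-1,L+1])\,Z([0,L])}{Z([-1,L])\,Z([0,L+1])}\\
&=\EE\log\Big(1+\frac{\mathcal C}{Q[f_-(V_0)]\,Q[f_+(V_L)]}\Big).
\end{align*}
By \eqref{eq:assoc}, the factors in the last denominator are at least $Z([-1,0])$ and $Z([L,L+1])$, respectively.

Next we bound $\EE\,\mathcal C$. Condition on the restriction of $U$ to $[0,L]$, which determines $Q$. By the Markov property of $U$, the functions $f_-$ and $f_+$ become independent. The conditional mean of $f_+(v)$ is $s(\sqrt\rho\,U_L+\sqrt{1-\rho}\,v)$, where
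\[s(x):=\PP(X\ge0\text{ on }[0,1]\mid X_0=x)=2\Phi\big(x^+/\sqrt{e-1}\big)-1 .\]
By reversibility the same holds for $f_-$, with $U_0$ in place of $U_L$. The function $s$ is non-decreasing and $1$-Lipschitz. Since the covariance is bilinear, Lemma~\ref{lem:cov} gives $\EE\,\mathcal C\le e^{-L/2}$.

For $\delta\in(0,1)$ and $y\ge0$ we have $\log(1+y)\le y^\delta/\delta$. By H\"older's inequality,
\[0\le2a_{L+1}-a_{L+2}-a_L\le\delta^{-1}e^{-\delta L/2}\big(\EE Z_1^{-2\delta/(1-\delta)}\big)^{1-\delta}.\]
For small $\delta$ the last factor is bounded, by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Smoothness:} Let $d_L:=a_{L+2}-2a_{L+1}+a_L$. We apply the Landau--Kolmogorov inequality on $[0,\rho_0]$, followed by Lemmas~\ref{lem:deriv} and~\ref{lem:forget}:
\[\|d_L^{(k)}\|_\infty\le C_k\Big(\|d_L\|_\infty+\|d_L\|_\infty^{1/2}\|d_L^{(2k)}\|_\infty^{1/2}\Big)\le C_k'L^ke^{-cL/2}.\]
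This is summable in $L$. So $a_{L+1}-a_L$ converges in $C^k([0,\rho_0])$, and so do its Ces\`aro means. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:Ck}
a_L/L\to g\quad\text{in }C^k([0,\rho_0])\text{ for every }k.
\end{equation}
As $\rho_0<1$ was arbitrary, $g\in C^\infty([0,1))$.

\textit{Expansion for fixed $L$:} In this step, constants may depend on $L$ and $k$. Let $I_j$ be the projection of $\one\{U\ge0\text{ on }[0,L]\}$ on the $j$-th Wiener chaos of $U$. In particular, $I_0$ is a positive constant. By (A4),
\[Z_L=\sum_{j\ge0}\rho^{j/2}I_j,\qquad\|I_j\|_q\le(q-1)^{j/2}\quad(q\ge2).\]
Hence $\|Z_L-I_0\|_q=O(\sqrt\rho)$ for every $q$.

Put $Y:=\log(Z_L/I_0)$. On the event $\{Z_L\ge I_0/2\}$ we have $|Y|\le2|Z_L-I_0|/I_0$. The complement has probability $O(\rho^N)$ for every $N$, and all moments of $Y$ are bounded by Lemma~\ref{lem:basic}. Therefore $\|Y\|_q=O(\sqrt\rho)$ for every $q$. Since also $Y\le-\log I_0$, Taylor's formula gives, for $1\le n\le2k$,
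\[\EE e^{nY}=1+\sum_{j=1}^{2k}\frac{n^j}{j!}\,\EE Y^j+O(\rho^{k+1/2}),\qquad\EE Y^j=O(\rho^{j/2}).\]
When the logarithm of this expression is expanded, every term with the factor $n^j$ is $O(\rho^{j/2})$. So, up to $O(\rho^{k+1/2})$, the quantity
\[\log\EE Z_L^n=n\log I_0+\log\EE e^{nY}\]
is a polynomial in $n$ of degree at most $2k$. Its constant term is zero, and its linear coefficient is $\log I_0+\EE Y=-a_L$. By \eqref{eq:weights},
\begin{equation}\label{eq:replica}
a_L(\rho)=-\sum_{n=1}^{2k}w_{k,n}\log\EE Z_L^n+O(\rho^{k+1/2}).
\end{equation}

\textit{The limit $L\to\infty$:} Both $a_L$ and the main term in \eqref{eq:replica} are smooth, so their derivatives at $0$ agree up to order $k$. We divide these identities by $L$. On the left, the derivatives converge to those of $g$, by \eqref{eq:Ck}. On the right, Theorem~\ref{thm:eigen} shows that $-L^{-1}\log\EE Z_L^n\to\theta_n$ uniformly on a small complex disc, so these derivatives converge as well. Thus $g$ and $\sum_nw_{k,n}\theta_n$ have the same Taylor polynomial of order $k$.
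\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Since $\gamma(\beta)/(1+\beta^2)=(1-\rho)g(\rho)$, the last assertion follows from Lemma~\ref{lem:deriv}.

For fixed $W$, the set of pairs $(\beta,f)$ with $1+f\ge\beta W$ on $[0,T]$ is convex. Applying (A6) on grids and passing to the limit, we find that $\beta\mapsto\Phi^{-1}(p_T(\beta))$ is concave. We have $\gamma\ge\frac12$ by Jensen's inequality, and $-\Phi^{-1}(p)\sim\sqrt{2\log(1/p)}$ as $p\to0$. Hence
\[-\Phi^{-1}(p_T(\beta))/\sqrt{2\log T}\to\sqrt{\gamma(\beta)}\qquad\text{almost surely},\]
and $u:=\sqrt\gamma$ is convex.

By Theorem~\ref{thm:main}, $u$ is smooth and even, and $\gamma''(0)=2/\pi$. So $u''(0)>0$, and by convexity $|u'|$ is bounded away from $0$ outside any neighbourhood of $0$. There we use $\gamma''=2(u')^2+2uu''\ge2(u')^2$. Near $0$ we use the continuity of $\gamma''$.
\end{proof}

\subsection{\texorpdfstring{Proof of the result of Section \ref{sec:large}}{Proof of the result of Section 2.3}}

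\begin{proof}[Proof of Theorem \ref{thm:large}]
We use the notation of (A7). By the law of large numbers, $\log l_i=2\log z_i-2\log\alpha_i=2i+o(i)$, and hence $\log t_N\sim2N$. Put
\[P_N:=\PP(B\ge\beta W\text{ on }[t_1,t_N]\mid W)=Z([\log t_1,\log t_N]).\]
By \eqref{eq:assoc}, moving the left endpoint to $0$ changes $\log P_N$ by an amount that is bounded in $N$. So Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:PN}
-N^{-1}\log P_N\to2\gamma(\beta)\qquad\text{almost surely}.
\end{equation}

\textit{Step 1: An exact formula.} Let $G$ be the continuous function with $G(0)=0$ that is linear on $[0,t_1]$, equals the concave majorant on $[t_1,t_N]$, and is constant afterwards. We redefine $t_0:=0$, $l_1:=t_1$ and $\alpha_1:=W_{t_1}/t_1>\alpha_2$, and change $z_1$ and $\omega_1$ accordingly. This affects none of the limits below. With $\delta_i:=\alpha_i-\alpha_{i+1}>0$, we have
\[\int(G')^2\di t=\sum_{i=1}^Nz_i^2,\qquad\int G'\di B=\sum_{i=1}^N\delta_iB_{t_i}+\alpha_{N+1}B_{t_N}.\]
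We shift $B$ by $\beta G$ and condition on the values $y_i$ of the shifted path at the times $t_i$, with $y_0=0$. Since $G=W$ at these times, the Cameron--Martin formula gives
\[P_N=\int_{[0,\infty)^N}e^{-\beta\alpha_{N+1}y_N}\prod_{i=1}^N\frac{\exp\big(-\frac{\beta^2z_i^2}2-\beta\delta_iy_i-\frac{(y_i-y_{i-1})^2}{2l_i}\big)}{\sqrt{2\pi l_i}}\prod_{i=2}^N\pi_i(y_{i-1},y_i)\di y .\]
Here $\pi_i(y,y')$ is the probability that a Brownian bridge from $y$ to $y'$ on $[t_{i-1},t_i]$ stays above $-\beta(G-W)$.

\textit{Step 2: Upper bound for $P_N$.} We bound $\pi_i$, $e^{-\beta\alpha_{N+1}y_N}$ and $e^{-(y_i-y_{i-1})^2/(2l_i)}$ by $1$ and integrate. Since $\delta_i\sqrt{l_i}=z_i(1-\omega_i)$, we get
\[P_N\le\bar P_N:=\prod_{i=1}^N\frac{e^{-\beta^2z_i^2/2}}{\sqrt{2\pi}\,\beta z_i(1-\omega_i)} .\]
For $i\ge2$ we have $\EE z_i^2=1$, $\EE\log z_i=-\frac12(\gamma_{\mathrm E}+\log2)$ and $\EE\log(1-\omega_i)=-1$. Hence
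\[-N^{-1}\log\bar P_N\to\frac{\beta^2}2+\log\beta+\frac{\log\pi-\gamma_{\mathrm E}-2}2 .\]
Together with \eqref{eq:PN}, this shows that
\[2\varepsilon(\beta)=\lim_{N\to\infty}N^{-1}\log(\bar P_N/P_N)\ge0.\]

\textit{Step 3: Lower bound for $P_N$.} Let $\beta\ge2$. Put $s_i:=\sqrt{\min(l_i,l_{i+1})}$ and
\begin{align*}
\kappa_i&:=\delta_is_i=(1-\omega_i)\min(z_i,z_{i+1}/\omega_i),\\
m_i&:=\frac{\min(s_{i-1},s_i)}{\sqrt{l_i}}=\min\Big(1,\frac{\omega_{i-1}z_{i-1}}{z_i},\frac{z_{i+1}}{\omega_iz_i}\Big).
\end{align*}
Restrict the integral to $\beta^{-3/2}s_i\le y_i\le\beta^{-1/2}s_i$. On this set,
\[\frac{(y_i-y_{i-1})^2}{2l_i}\le\frac1{2\beta},\qquad\alpha_{N+1}y_N\le z_N.\]
Let $\mathbf b$ be a standard Brownian bridge independent of $W$. By scaling and monotonicity in the endpoints, we also have
\[\pi_i(y_{i-1},y_i)\ge Q_i:=\PP\big(\beta^{-3/2}m_i+\mathbf b\ge-\beta\mathbf e_i\text{ on }[0,1]\,\big|\,W\big).\]
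Therefore
\[\frac{P_N}{\bar P_N}\ge e^{-\beta z_N-N/(2\beta)}\prod_{i=1}^N\big(e^{-\kappa_i/\sqrt\beta}-e^{-\kappa_i\sqrt\beta}\big)\prod_{i=2}^NQ_i .\]
All factors are positive, $z_N=o(N)$, and the sequence $(\kappa_i,Q_i)_{i\ge3}$ is stationary and finitely dependent. By the law of large numbers,
\begin{equation}\label{eq:err}
2\varepsilon(\beta)\le\frac1{2\beta}-\EE\log\big(e^{-\kappa_3/\sqrt\beta}-e^{-\kappa_3\sqrt\beta}\big)-\EE\log Q_3 .
\end{equation}

\textit{Step 4: The error terms.} The formulas for $\kappa_i$ and $m_i$ show that $\kappa_3$, $\kappa_3^{-1/4}$ and $m_3^{-1/4}$ are integrable. For $y>0$ we have $-\log(1-e^{-y})\le\log(1+1/y)\le4y^{-1/4}$. So the second term in \eqref{eq:err} is at most
\[\beta^{-1/2}\,\EE\kappa_3+4\,\EE\big(\kappa_3\sqrt\beta/2\big)^{-1/4}=O(\beta^{-1/8}).\]

For the third term, let $r(u):=\min(u,1-u)$ and
\[\hat b:=\sup_{0<u<1}\frac{|\mathbf b(u)|}{r(u)^{2/5}},\qquad\hat e:=\inf_{0<u<1}\frac{\mathbf e_3(u)}{r(u)^{3/5}}.\]
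The variable $\hat b$ has all moments, since it is bounded by a H\"older norm of $\mathbf b$. Applying (A8) on the intervals $[2^{-j-1},2^{-j}]$ and using symmetry gives
\[\PP(\hat e<x)\le2\sum_{j\ge1}2x\,2^{-3j/5}\,2^{(j+1)/2}\le Cx .\]
Hence $\hat e^{-1/2}$ is integrable.

Suppose that $\beta^{-3/2}m_3+\mathbf b(u)<-\beta\mathbf e_3(u)$ for some $u$, and write $r=r(u)$. Then $\hat b\,r^{2/5}$ exceeds both $\beta^{-3/2}m_3$ and $\beta\hat e\,r^{3/5}$. The second inequality gives $r^{1/5}<\hat b/(\beta\hat e)$. Inserting this in the first gives $\sqrt\beta<\hat b^3/(\hat e^2m_3)$. The variables $\hat b$, $\hat e$, $m_3$ are independent, so Markov's inequality for the moment of order $\frac14$ yields
\[\EE(1-Q_3)\le C\beta^{-1/8}.\]
On the other hand, with $y:=\beta^{-3/2}m_3\le1$ we always have
\[Q_3\ge\PP(\min\mathbf b\ge-y\mid W)=1-e^{-2y^2}\ge y^2/2.\]
Thus $\|\log Q_3\|_2=O(\log\beta)$. We distinguish the cases $Q_3\ge\frac12$ and $Q_3<\frac12$ and obtain
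\[-\EE\log Q_3\le2\,\EE(1-Q_3)+\|\log Q_3\|_2\,\big(2\,\EE(1-Q_3)\big)^{1/2}=O(\beta^{-1/16}\log\beta).\]
By \eqref{eq:err}, $\varepsilon(\beta)=O(\beta^{-1/20})$.
\end{proof}

\begin{appendices}
\section{Collection of auxiliary results}\label{app}

\subsection{Perturbation theory}

Let $A_0\le0$ be self-adjoint, let $\|Df\|\le C\|A_0f\|$ on the domain of $A_0$, and put $A_\rho=A_0+\rho D$.

\begin{itemize}
\item[(A1)] For small complex $\rho$, the operator $A_\rho$ is closed on the domain of $A_0$, has the same cores, and generates a holomorphic semigroup. The map $\rho\mapsto e^{A_\rho}$ is holomorphic in operator norm \cite[IV.1 and IX.2]{Kato}.

\item[(A2)] Consider the family $A_\rho$, or a holomorphic family of bounded operators. A circle in the resolvent set at $\rho=0$ stays in the resolvent set for small $|\rho|$. The resolvent is uniformly bounded on it, and the associated spectral projection is holomorphic and of constant rank. A simple isolated eigenvalue continues to a simple holomorphic eigenvalue with a holomorphic eigenvector. For $A_\rho$, the eigenvector is holomorphic in the graph norm of $A_0$ \cite[VII.1 and VII.2]{Kato}.
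\end{itemize}

\subsection{Gaussian measures}

\begin{itemize}
\item[(A3)] If a Gaussian vector has non-negative covariances, any two increasing events are non-negatively correlated \cite{Pitt}.

\item[(A4)] Let $U,V$ be independent copies of a centred Gaussian process, and let $f(U)=\sum_jI_j$ be the chaos expansion of a square-integrable functional. Mehler's formula states that
\[\EE[f(\sqrt\rho\,U+\sqrt{1-\rho}\,V)\mid U]=\sum_j\rho^{j/2}I_j.\]
Hypercontractivity states that $\|I_j\|_q\le(q-1)^{j/2}\|I_j\|_2$ for $q\ge2$ \cite[Chapters 4 and 5]{Janson}.

\item[(A5)] Marginals of log-concave functions are log-concave. A probability density on $\R$ of the form $e^{-v^2/2}\chi(v)$, with $\chi$ log-concave, has variance at most $1$ \cite{BL}.

\item[(A6)] For a Gaussian measure $\mu$ on $\R^m$, non-empty convex sets $E,E'$ and $\lambda\in(0,1)$, Ehrhard's inequality \cite{Ehrhard} states that
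\[\Phi^{-1}\big(\mu(\lambda E+(1-\lambda)E')\big)\ge\lambda\Phi^{-1}(\mu(E))+(1-\lambda)\Phi^{-1}(\mu(E')).\]
\end{itemize}

\subsection{The concave majorant of Brownian motion}

\begin{itemize}
\item[(A7)] The least concave majorant of $W$ on $[0,\infty)$ is piecewise linear. The pairs (slope, length) of its pieces form a Poisson process on $(0,\infty)^2$ with intensity $(2\pi l)^{-1/2}e^{-\alpha^2l/2}\di\alpha\di l$. Given the majorant, its differences from $W$ on the pieces are independent Brownian excursions \cite{Groeneboom}.

In the variables $\alpha$ and $z=\alpha\sqrt l$, the intensity is $\alpha^{-1}\di\alpha\,\nu(\mathrm dz)$. This gives the following description. Denote the pieces with slope less than $1$ by $[t_{i-1},t_i]$, $i\ge1$, with slopes $\alpha_1>\alpha_2>\dots$ and lengths $l_i$. Let $\mathbf e_i$ be the $i$-th excursion, rescaled to $[0,1]$. Then the variables
\[\omega_i:=\alpha_{i+1}/\alpha_i,\qquad z_i:=\alpha_i\sqrt{l_i},\qquad\mathbf e_i\qquad(i\ge1)\]
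are all independent. Each $\omega_i$ is uniform on $(0,1)$, each $z_i$ has law $\nu$, and each $\mathbf e_i$ is a standard Brownian excursion.

\item[(A8)] The law of a standard excursion is invariant under $u\mapsto1-u$. The excursion can be written as $\mathbf e(u)=(1-u)R_{u/(1-u)}$, where $R$ is a three-dimensional Bessel process started at $0$. Also, $\PP(\inf_{t\ge r}R_t<x\mid R_r)=\min(1,x/R_r)$ \cite[Chapters VI, XI and XII]{RY}. Since $\EE R_r^{-1}\le r^{-1/2}$, it follows that
\[\PP\Big(\min_{r\le u\le1/2}\mathbf e(u)<x\Big)\le\frac{2x}{\sqrt r},\qquad0<r\le\tfrac12,\quad x>0 .\]
\end{itemize}
\end{appendices}

\end{document}
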